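\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}

\title[Dirichlet Stereohedra for Full Cubic Groups: a Short Proof]
{A Short Proof of the Bound of 25 Facets for Dirichlet Stereohedra of Full Cubic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabariego and Santos proved that a Dirichlet stereohedron for a full cubic
crystallographic group has at most 25 facets. We give a short proof of this
theorem, valid for all 27 groups and all base points. It rests on the remark
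that the segment from a point to its nearest site cannot cross two mirrors
when the product of their reflections is a symmetry of the sites. For base
points with trivial stabilizer, the same argument lowers the bounds of
Sabariego and Santos for seven of the groups.
\end{abstract}

\maketitle

\section{Introduction}

How many facets can a convex polytope have if congruent copies of it fill
$\R^3$? This classical question is surveyed in~\cite{GS}. When a
crystallographic group permutes the tiles transitively they are called
\emph{stereohedra}, and for face-to-face tilings a theorem of
Delone~\cite{Delone} allows them at most 390 facets. Engel~\cite{Engel} found
one with 38. His example is a \emph{Dirichlet stereohedron}, that is, the
Voronoi cell $\Vor_{Gp}(p)$ of a point $p$ in its orbit under a
crystallographic group $G$. For this class much more is known:
\begin{itemize}
\item Bochi\c{s} and Santos obtained the sharp bound 18 for groups with
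reflections~\cite{BS1}, and the bound 80 for non-cubic groups~\cite{BS2}.
\item Conway, Delgado-Friedrichs, Huson and Thurston~\cite{CDHT} sorted the
cubic groups into 27 \emph{full} groups, in which axes of threefold rotations
meet, and eight \emph{quarter} groups, in which they do not. Sabariego and
Santos proved the bound 25 for the former~\cite{SS3} and, with a computer, 92
for the latter~\cite{SS4}.
\item Engel~\cite{Engel2} classified the Dirichlet stereohedra of the
symmorphic cubic groups, and Koch~\cite{Koch} those of cubic orbits with fewer
than three degrees of freedom. Schmitt~\cite{Schmitt} made an extensive
computer exploration that includes the cubic groups.
\end{itemize}

This paper gives a new proof of the main theorem of~\cite{SS3}:

\begin{theorem}[Sabariego and Santos]\label{thm:main}
If $G$ is a full cubic group and $p$ is any point of $\R^3$, then
$\Vor_{Gp}(p)$ has at most $25$ facets.
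\end{theorem}

The proof in~\cite{SS3} starts from a general bound of 47. To bring it down to
25, it determines two ``influence regions'' inside a complex of 120 small
tetrahedra and describes the Delaunay triangulation of a double helix. Groups
with reflections are referred to~\cite{BS1}, and non-trivial stabilizers take
an appendix of their own.

Here the influence regions and the helix are replaced by a lemma about two
mirrors (Lemma~\ref{lem:two}) and a $6\times6$ multiplication table.
Reflections and stabilizers are handled together in
Section~\ref{sec:mirror}. The proof does not use the list of the 27 groups or
any of the bounds quoted above, only textbook facts on reflection groups. The
constant 25 is not improved, but seven of the individual bounds are; see
Table~\ref{table:main} and Remark~\ref{rem:table}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
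\hline
\text{Group} & \text{\cite{SS3}} & \text{Here}\\ \hline
F23 & 10 & 10\\
F432,\ F\overline43c,\ F\frac2d\overline3 & 14 & 14\\
F4_132 & 17 & 17\\
F\frac{4_1}{d}\overline3\frac2n & 25 & 25\\
P23 & 15 & 13\\
I23 & 21 & 21\\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|}
\hline
\text{Group} & \text{\cite{SS3}} & \text{Here}\\ \hline
P\frac2n\overline3 & 23 & 21\\
P\overline43n & 23 & 21\\
P4_232 & 25 & 24\\
P432 & 11 & 9\\
I432 & 22 & 16\\
P\frac4n\overline3\frac2n & 23 & 16\\ \hline
\end{array}
\]
\caption{Upper bounds for the full groups without reflections, when the base
point has trivial stabilizer. Groups are named as in~\cite{SS3}.}
\label{table:main}
\end{table}

Several ingredients come from earlier work. The tetrahedron $T$ below, and the
plan of proving a general bound and then studying the groups that contain
$P23$, are from~\cite{SS3}. For the group $W$, Proposition~\ref{prop:first} is
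essentially Lemma~3.4 and Corollary~3.5 of that paper, with a different proof.
Confining a Voronoi cell by mirrors, as in Lemma~\ref{lem:star}, is classical
and underlies~\cite{BS1}. Lemma~\ref{lem:two} is an instance of the familiar
folding of a path. It is analogous to the rule that decodes a parity check
code, or the lattice $D_n$, by changing at most one coordinate~\cite{CS}.

\section{Full cubic groups and their mirrors}\label{sec:structure}

Let $I=2\Z^3\cup\bigl(2\Z^3+(1,1,1)\bigr)$ be the body-centered cubic lattice
and let $N$ be its symmetry group. Let $R$ be the normal subgroup of $N$
generated by the threefold rotations about the lines of directions
$(\pm1,\pm1,\pm1)$ through points of $I$. Up to similarity, the full cubic
groups are the groups $G$ with $R\le G\le N$~\cite{CDHT}.

We use two \emph{kinds} of mirrors: the \emph{coordinate} ones $x_i\in\Z$ and
the \emph{diagonal} ones $x_i\pm x_j\in2\Z$. The group $N$ permutes the mirrors
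of each kind. Let $K$, $W$ and $M$ be generated by the reflections in the
coordinate mirrors, in the diagonal mirrors, and in all mirrors, respectively.
The mirrors of each group cut space into closed \emph{chambers}, and we recall
the following facts~\cite[Chapter~4]{Humphreys}.
\begin{itemize}
\item The group permutes its chambers simply transitively, and every orbit
meets every chamber exactly once.
\item Fix a chamber $C$. If exactly $k$ mirrors separate $gC$ from $g'C$, then
$g^{-1}g'$ is a product of $k$ reflections in walls of $C$, one for each of
these mirrors and of the same kind as it.
\end{itemize}
A superscript $+$ denotes the orientation-preserving subgroup.

The chambers of $K$ are unit cubes, and $|M:K|=6$. A chamber of $M$ is
\[
\Delta=\{0\le x_1\le x_2\le x_3\le1\}.
\]
Let $a,b,c,d$ be the reflections in its walls $x_1=0$, $x_1=x_2$, $x_2=x_3$,
$x_3=1$. Thus $a,d$ are of coordinate kind and $b,c$ of diagonal kind. The
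products $ab,bc,cd$ have orders $4,3,4$, and the other three pairs commute. The
half-turn
\[
\sigma(x_1,x_2,x_3)=(1-x_3,\,1-x_2,\,1-x_1)
\]
preserves $\Delta$, and conjugation by it exchanges $a$ with $d$ and $b$ with
$c$. Since $M$ is the symmetry group of $2\Z^3$, we have $N=M\cup M\sigma$.

A chamber of $W$ is the tetrahedron
\[
T=\Delta\cup a\Delta\cup d\Delta\cup ad\Delta
=\{|x_1|\le x_2\le\min(x_3,2-x_3)\},
\]
with vertices $(0,0,0)$, $(0,0,2)$, $(\pm1,1,1)$ and wall reflections $b$,
$aba$, $c$, $dcd$. Its dihedral angles are $\pi/2$ at the two long edges and
$\pi/3$ at the four short ones. The rotations about the short edges generate
$W^+$, and every generator of $R$ is a product of two diagonal reflections, so
$R=W^+$. The stabilizer of $T$ in $N$ is the dihedral group
$\langle a,\sigma\rangle$ of order eight, whose center is $\{1,ad\}$.

When an element of $M$ is written as a product of reflections, the parity of
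the number of factors of each kind is determined by the element. Indeed, its
linear part is a signed permutation matrix, and these are the parities of the
number of minus signs and of the permutation. Let $P$, a group of type $P23$,
consist of the elements for which both numbers are even. Then
\[
P=R\cup R\,ad,\qquad K^+\le P,\qquad M/P\cong\Z_2\times\Z_2 .
\]

Throughout, $S$ is a finite union of $R$-orbits and its points are called
\emph{sites}. Two sites are \emph{neighbors} if their Voronoi cells share a
facet. A \emph{witness} for them is a point in the relative interior of that
facet that lies on no mirror, except for the plane of the facet if that is a
mirror. Witnesses exist, and the two neighbors are the only sites nearest to a
witness.

\section{A general upper bound}\label{sec:first}

\begin{lemma}\label{lem:two}
Let $r_1,r_2$ be the reflections in distinct planes $m_1,m_2$ that do not
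contain the site $p$, and suppose that $r_1r_2S=S$. If $x\in\Vor_S(p)$ and the
segment $[x,p]$ meets both planes, then $x\in m_1\cap m_2$.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in the two planes, so we may assume that $[x,p]$
meets $m_1$ at a point $y$ such that $[y,p]$ meets $m_2$. Then
$|y-r_2p|\le|y-p|$, with equality only if $y\in m_2$. The site $p'=r_1r_2p$
differs from $p$, because $r_1p\ne r_2p$, and
\[
|x-p'|\le|x-y|+|y-p'|=|x-y|+|y-r_2p|\le|x-p| .
\]
Since $x\in\Vor_S(p)$, equality holds throughout, so $y\in m_1\cap m_2$. If
$x\neq y$, then $p$ and $p'$ lie on the ray from $x$ through $y$, at the same
distance from $x$. This is impossible, so $x=y$.
\end{proof}

\begin{proposition}\label{prop:first}
Let $(U,C)$ be $(W,T)$ or $(M,\Delta)$, and let $r_1,\dots,r_4$ be the wall
reflections of $C$. Suppose that $S$ is invariant under $U^+$ and avoids the
mirrors of $U$, and let $p\in S\cap C$. Then $p$ has at most
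\begin{enumerate}
\item $4$ neighbors in each $U^+$-orbit that misses $C$;
\item $10$ neighbors in $U^+p$ if $U=W$, and $9$ if $U=M$;
\item $7$ neighbors in $U^+q$, for each site $q\ne p$ in $C$.
\end{enumerate}
In case~$(3)$, if $r_ir_j\ne r_jr_i$, then $r_ir_jq$ and $r_jr_iq$ are not both
neighbors of $p$.
\end{proposition}

\begin{proof}
Let $y$ be a neighbor of $p$ and let $C'$ be a chamber containing a witness
$x$. A mirror that separates $C'$ from $p$ meets $[x,p]$, so by
Lemma~\ref{lem:two} there is at most one. The same holds for $y$. Hence either
$y$ lies in $C$ or in some $r_iC$, or else $C'=r_iC$ and $y\in r_ir_jC$ with
$i\ne j$. An orbit that misses $C$ also misses the chambers $r_ir_jC$, which
proves~(1). Part~(2) is the number of distinct products $r_ir_j$ with $i\neq j$:
twelve, less one for each right dihedral angle of $C$.

For~(3), suppose that $y=r_ir_jq$ and $C'=r_iC$, and put $z=r_ix\in C$. The
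witness is closer to $p$ than to the site $r_ir_jp$, and closer to $y$ than to
$q$. That is,
\[
|z-r_ip|<|z-r_jp|,\qquad |z-r_jq|<|z-r_iq| .
\]
If $h_i$ is the distance to the $i$th wall, then
$|z-r_ip|^2=|z-p|^2+4h_i(z)h_i(p)$, and likewise for $q$. Therefore
\[
h_i(z)h_i(p)<h_j(z)h_j(p),\qquad h_j(z)h_j(q)<h_i(z)h_i(q).
\]
Multiplying gives $h_i(p)h_j(q)<h_j(p)h_i(q)$, which cannot hold for both
$(i,j)$ and $(j,i)$. So each of the six pairs of walls contributes at most one
neighbor, and the only other candidate is $q$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $G$ be a full group, let $p$ be interior to $T$ and let $s=|Gp\cap T|$.
Then $\Vor_{Gp}(p)$ has at most $11s+3$ facets. In particular, it has at most
$25$ if $s\le2$.
\end{corollary}

\begin{proof}
Every chamber of $W$ that meets $Gp$ contains exactly $s$ of its points. So
$Gp$ consists of $s$ orbits of $R$ that meet $T$ and at most $s$ that miss it.
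The bound is $10+7(s-1)+4s$.
\end{proof}

The wall reflections of $T$ have four non-commuting pairs. We need three of
them, whose products, in the two possible orders, are
\begin{equation}\label{eq:pairs}
\{bc,\ cb\},\qquad\{abca,\ acba\},\qquad\{dbcd,\ dcbd\}.
\end{equation}
By Proposition~\ref{prop:first}, when applied to a site $q\ne p$ in $T$, each of
these pairs gives at most one neighbor of $p$.

\section{Orbits of the group $P23$}\label{sec:P}

In this section and the next, $S$ is invariant under $P$ and avoids all
mirrors, and $p$ is a site in $\Delta$. Call a word in $a,b,c,d$ \emph{short} if
it has at most one letter of each kind. The short words with two letters give
six elements,
\[
ab,\ ba,\qquad ac,\ bd,\qquad cd,\ dc,
\]
all in the coset $abP$. We call $ab,ba$ \emph{left} words and $cd,dc$
\emph{right} words.

Let $y$ be a neighbor of $p$, with witness $x$. The product of two reflections
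of the same kind lies in $P$. By Lemma~\ref{lem:two}, a chamber of $M$
containing $x$ is therefore separated from $p$ by at most one mirror of each
kind, and likewise from $y$. Hence there are short words $u,v$ with
\begin{equation}\label{eq:uv}
x\in u^{-1}\Delta,\qquad y\in u^{-1}v\Delta .
\end{equation}

Suppose now that $y\in Pq$, where $q$ is a site in $\Delta$, possibly $p$
itself. Then $y=u^{-1}vq$ and $u^{-1}v\in P$, so $u$ and $v$ have the same number
of letters of each kind. If they have at most one letter, then $u^{-1}v$ is $1$,
$ad$, $bc$ or $cb$. If they have two, then $u^{-1}v$ is found in the following
table, where we leave out the pairs made of a left and a right word.
\[
\begin{array}{c|cccc|cc}
u\backslash v & ab & ba & ac & bd & cd & dc\\ \hline
ab & 1 & abab & bc & babd & * & *\\
ba & abab & 1 & abca & ad & * & *\\
ac & cb & acba & 1 & acbd & ad & acdc\\
bd & babd & ad & bdac & 1 & dbcd & bc\\ \hline
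cd & * & * & ad & dcbd & 1 & cdcd\\
dc & * & * & acdc & cb & cdcd & 1
\end{array}
\]
Let $E$ be the set of displayed entries other than $1$. It has 13 elements:
the six in~\eqref{eq:pairs}, and
\[
ad,\quad abab,\quad cdcd,\quad babd,\quad acdc,\quad acbd,\quad bdac.
\]
Nine of them, including $ad$, $bc$ and $cb$, occur in the upper left
$4\times4$ block.

Since $P$ contains no reflection, the bisector of $p$ and $y$ is not a mirror.
So $z=ux$ is interior to $\Delta$, and in the two-letter case
\begin{equation}\label{eq:nearest}
\text{$up$ and $vq$ are the points of $uS=abS$ nearest to $z$.}
\end{equation}
Note that $abS$ contains $wp$ and $wq$ for all six two-letter words $w$. To
compare their distances to $z$ we use the barycentric coordinates
\[
z_a=z_1,\qquad z_b=z_2-z_1,\qquad z_c=z_3-z_2,\qquad z_d=1-z_3,
\]
which are positive in the interior of $\Delta$. Write
$|z-wp|^2=|z-p|^2+2\eps_w(z,p)$. Then
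\begin{equation}\label{eq:excess}
\begin{aligned}
\eps_{ac}&=2z_ap_a+z_cp_c, & \eps_{bd}&=2z_dp_d+z_bp_b,\\
\eps_{ab}&=2z_ap_a+z_bp_b+2z_ap_b,\qquad & \eps_{dc}&=2z_dp_d+z_cp_c+2z_dp_c,\\
\eps_{ba}&=2z_ap_a+z_bp_b+2z_bp_a, & \eps_{cd}&=2z_dp_d+z_cp_c+2z_cp_d .
\end{aligned}
\end{equation}
The words in the first column fix the origin, so for them
$\eps_w=\langle z,p-wp\rangle$. The second column is obtained from the first by
applying $\sigma$.

\begin{lemma}\label{lem:leftright}
Let $z$ be interior to $\Delta$, let $q$ be a site in $\Delta$, and suppose that
$wq$ is a point of $abS$ nearest to $z$. If $w$ is a left word, then
\[
z_aq_a<z_dq_d\qquad\text{and}\qquad z_bq_b<z_cq_c .
\]
If $w$ is a right word, both inequalities are reversed.
\end{lemma}

\begin{proof}
For a left word, $2z_aq_a+z_bq_b<\eps_w\le\min(\eps_{bd},\eps_{ac})$, all
evaluated at $(z,q)$. Right words are symmetric.
\end{proof}

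\begin{corollary}\label{cor:own}
The point $p$ has at most $13$ neighbors in $Pp$.
\end{corollary}

\begin{proof}
For $q=p$, \eqref{eq:nearest} and Lemma~\ref{lem:leftright} exclude the starred
pairs. So the neighbors in $Pp$ lie in $Ep$.
\end{proof}

\section{The groups $P\overline43n$ and $P4_232$}\label{sec:two}

These are the groups $P\cup Pa\sigma$ and $P\cup P\sigma$. Let $p$ be interior
to $\Delta$ and put $q=\sigma p$, so that
$(q_a,q_b,q_c,q_d)=(p_d,p_c,p_b,p_a)$.

\begin{proposition}\label{prop:P43n}
If $S=Pp\cup Paq$, then $p$ has at most $21$ neighbors.
\end{proposition}

\begin{proof}
By~\eqref{eq:uv}, a neighbor in $Paq$ is $gq$, where $g\in Pa$ is a word with at
most two letters of each kind. So $g$ has one letter from $\{a,d\}$ and zero or
two from $\{b,c\}$. Suppose that the former is $a$. As $a$ commutes with $c$,
the element $g$ is one of
\[
a,\qquad bab,\qquad bca,\ cba,\qquad abc,\ acb .
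\]
The last four give the images of the site $aq\in T$ under the first two pairs
in~\eqref{eq:pairs}, so at most two of them give neighbors. Thus the letter $a$
accounts for at most four neighbors. So does the letter $d$, by the same
argument with the site $dq$. With Corollary~\ref{cor:own}, the total is at most
$13+4+4$.
\end{proof}

\begin{proposition}\label{prop:P4232}
If $S=Pp\cup Pq$, then $p$ has at most $24$ neighbors.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:own} we may assume that $q\ne p$. Suppose first that no
neighbor in $Pq$ comes from a starred pair $(u,v)$. Then these neighbors are
among the 14 points of $\{q\}\cup Eq$, and each pair in~\eqref{eq:pairs} rules
out one point. The total is at most $13+11=24$.

Suppose now that some neighbor in $Pq$ comes from a starred pair. The symmetry
$\sigma$ of $S$ exchanges $p$ with $q$ and left words with right words, so we
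may assume that $u$ is left and $v$ is right. Lemma~\ref{lem:leftright},
applied to $up$ and $vq$, gives
\[
z_ap_a<z_dp_d,\quad z_dp_a<z_ap_d,\qquad z_bp_b<z_cp_c,\quad z_cp_b<z_bp_c .
\]
Adding these in pairs, we get
\begin{equation}\label{eq:side}
p_a<p_d,\qquad p_b<p_c .
\end{equation}

We claim that, for a right word $w$, the point $wp$ is never a point of $abS$
nearest to an interior point $z$ of $\Delta$. If it were, then
Lemma~\ref{lem:leftright} and~\eqref{eq:side} would give $z_a>z_d$ and
$z_b>z_c$. The vector
\[
z-\sigma z=(z_a-z_d)(1,1,1)+(z_b-z_c)(0,1,0)
\]
would then have positive coordinates, while those of $p-\sigma p$ are negative.
As $\sigma$ is an isometric involution,
\[
|z-p|^2-|z-q|^2=-\langle z-\sigma z,\,p-\sigma p\rangle>0 .
\]
Moreover $\eps_w(z,q)<\eps_w(z,p)$ by~\eqref{eq:excess}, because $q_c<p_c$ and
$q_d<p_d$. Hence $wq$ is closer to $z$ than $wp$, and the claim follows.

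By the claim and~\eqref{eq:nearest}, the neighbors in $Pp$ come from the upper
left block of the table, so there are at most nine. The set $Pq$ consists of
two $R$-orbits, each with at most seven neighbors by
Proposition~\ref{prop:first}. The total is at most $9+14=23$.
\end{proof}

\section{Orbits with mirror symmetry, and end of the proof}\label{sec:mirror}

Let $U$ be $K$ or $W$. The \emph{star} $\St_U(p)$ is the union of the chambers
of $U$ that contain $p$.

\begin{lemma}\label{lem:star}
The star $\St_U(p)$ is a convex polytope. If $S$ is invariant under $U$, and the
star of a site $p$ has $f$ facets and contains $n$ other sites, then
$\Vor_S(p)$ has at most $f+n$ facets.
\end{lemma}

\begin{proof}
Let $x$ be interior to a chamber $C$. A point outside $C$ is separated from $x$
by a wall of $C$, and reflecting it in that wall brings it closer to $x$. So the
points of a discrete $U$-invariant set that are nearest to $x$ lie in $C$.
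For the set $Up$, this gives $\St_U(p)=\Vor_{Up}(p)$. For the set $S$, it shows
that $\Vor_S(p)$ is cut out of the star by the bisectors of $p$ and the other
sites in the star.
\end{proof}

\begin{proposition}\label{prop:W}
If $W\le G\le N$ and $p\in\Delta$, then $\Vor_{Gp}(p)$ has at most $25$ facets.
\end{proposition}

\begin{proof}
Let $S=Gp$. The set $S\cap T$ is an orbit of a subgroup of
$\langle a,\sigma\rangle$, so its size $s$ divides $8$. If $\St_W(p)$ consists
of $k$ chambers, then $n\le k(s-1)$ in Lemma~\ref{lem:star}. We go through the
positions of $p$ in $T$.
\begin{itemize}
\item If $p$ is on no edge, then $k\le2$ and $f\le6$. The bound is
$6+2\cdot7=20$.
\item If $p$ is inside a long edge, then $k=4$ and $f\le8$. Since $a$ or $d$
fixes $p$, we have $s\le4$. The bound is $8+4\cdot3=20$.
\item If $p$ is inside a short edge, then $p_1=p_2=p_3$ and $k=6$. The star is
the parallelepiped $\{0\le x_i+x_j\le2\text{ for }i\ne j\}$. For $s\le4$ the
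bound is $6+6\cdot3=24$. For $s=8$ we have $S=Np$, and we use
$\St_K(p)=[0,1]^3$ instead. Its only other site is $\sigma p$, so the bound
is~$7$.
\item If $p$ is a vertex, then $S\subseteq I$. The star is a rhombic
dodecahedron, which has 12 facets and contains 14 other points of $I$. If one
of these is not a site, the bound is $12+13=25$. Otherwise $S=I$, and the cell
is a truncated octahedron, with 14 facets.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=Gp$. After conjugating in $N$ we may assume that $p\in\Delta$. We may
also enlarge $G$ to the group of all elements of $N$ that preserve $S$. This has
the following consequence for $U\in\{K,W,M\}$:
\begin{equation}\label{eq:max}
\text{if $U^+\le G$ and $p$ lies on a mirror of $U$, then $U\le G$.}
\end{equation}
Indeed, every site $y$ is then fixed by some reflection $r'\in U$, so
$ry=rr'y\in S$ for every reflection $r\in U$.

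By Proposition~\ref{prop:W} we may assume that $W\not\le G$, that is,
$b\notin G$. By~\eqref{eq:max}, $p$ is then interior to $T$. By
Corollary~\ref{cor:first} we may assume that $|S\cap T|>2$. The stabilizer of
$T$ in $G$ is transitive on $S\cap T$, so it has order four or eight and
contains the central element $ad$. Thus $P\le G$. The group $H=G\cap M$ has
index at most two in $G$, contains $P$ and does not contain $b$. Since
$M/P\cong\Z_2\times\Z_2$, there are three possibilities.
\begin{itemize}
\item $H=P\cup Pab=M^+$. By~\eqref{eq:max}, $S$ avoids all mirrors. It
consists of at most two $M^+$-orbits, so Proposition~\ref{prop:first} gives at
most $9+7=16$ facets.

\item $H=P\cup Pa$. Then $K\le G$ and $|G:K|\le6$, so each chamber of $K$
contains at most six sites. The only coordinate mirrors that meet the interior
of $T$ are those of $a$ and $d$, and $p$ is not on both, since $|S\cap T|>2$. So
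$\St_K(p)$ is a box made of one or two cubes, and Lemma~\ref{lem:star} gives at
most $6+2\cdot5=16$ facets.

\item $H=P$. By~\eqref{eq:max} with $U=K$, the point $p$ is interior to
$\Delta$. The stabilizer of $T$ in $G$ is larger than $\{1,ad\}$ and does not
contain $a$, so it contains $a\sigma$ or $\sigma$. Hence $G$ is $P\cup Pa\sigma$
or $P\cup P\sigma$, and Propositions~\ref{prop:P43n} and~\ref{prop:P4232} give
at most $24$ facets.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:table}
We now justify Table~\ref{table:main}. Let $p$ have trivial stabilizer in $G$,
and let $gp$ be a neighbor with witness $x$. For $p'$ near $p$, the projection
of $x$ to the bisector of $p'$ and $gp'$ has these two as its only nearest
points in $Gp'$. So no facet is lost under a small perturbation, and we may take
$p$ in general position in $\Delta$.

If $s$ of the $R$-orbits in $Gp$ meet $T$ and $t$ miss it,
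Proposition~\ref{prop:first} gives $7s+4t+3$ facets at most. The four rows of
face-centered groups have $(s,t)=(1,0)$, $(1,1)$, $(2,0)$ and $(2,2)$. The same
proposition with $U=M$ gives $9$ for $P432=M^+$, and $16$ for $I432$ and
$P\frac4n\overline3\frac2n$, which contain $M^+$ with index two.
Corollary~\ref{cor:own} gives $13$ for $P23$, and $13+4+4$ for $I23$ and
$P\frac2n\overline3$, whose orbits consist of $Pp$ and two $R$-orbits that
miss~$T$. The two remaining groups are those of Section~\ref{sec:two}.
\end{remark}

\end{document}
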